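\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\pr}{prk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\title[Families of curves with a fixed Jacobian factor]{The number of moduli of families of curves\\ with a fixed Jacobian factor}
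\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of complex curves of genus $g$ with $n$ moduli, all of whose Jacobians surject onto one abelian variety of dimension $q\geq2$. We prove that $n\leq 2g-4q+2$ whenever $n\geq\varepsilon g$ and $g$ is large in terms of $\varepsilon$, and that equality characterizes the double coverings of a fixed curve. For large $g$ this determines the maximal number of moduli for all $q\leq(\frac12-\varepsilon)g$; it was known for $q\leq (g+2)/3$. The bound follows from a structure theorem: all but $\varepsilon g$ dimensions of the fixed factor come from a single quotient of the fibres. We also bound the unitary flat part of the Hodge bundle for families of bounded gonality.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the following question: in how many parameters can a curve vary while a factor of its Jacobian stays constant? Let $f:\cC\to B$ be a family of smooth projective curves of genus $g\geq2$ whose moduli map $B\to\cM_g$ is generically finite onto its image. We call $n=\dim B$ the \emph{number of moduli} of $f$. A \emph{fixed factor} of $f$ is an abelian variety $A$ onto which the Jacobian of every fibre surjects, and we put $q=\dim A$. The basic examples are the double coverings of a fixed curve of genus $q\geq2$. They have one modulus for each branch point, and so they give equality in
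\begin{equation}\label{eq:main}
n\leq 2g-4q+2 .
\end{equation}

The case $n=1$ is the classical problem of bounding the relative irregularity of a fibred surface. Xiao proved that $q\leq (g+1)/2$ for linear pencils \cite{X1} and that $q\leq(5g+1)/6$ in general \cite{X2}. He conjectured that the first bound always holds. Counterexamples with $q=g/2+1$ were found by Pirola \cite{P} and by Albano and Pirola \cite{AP}. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proved the corrected bound $q\leq g/2+1$ when the general fibre has maximal Clifford index.

Bases of arbitrary dimension were studied by Lam, Moretti and Passeri \cite{LMP}. They proved \eqref{eq:main} when $n\geq 2q-2$, and showed that for $n>2q-2$ only the double coverings attain it. For smaller $n$ their lower bound for $g$ is $q+n$ or $\frac32\max\{n+1,q-1\}+1$, according to the range. Thus \eqref{eq:main} was known for $n\geq(2g-2)/3$, and the maximal number of moduli was known for $q\leq(g+2)/3$ (see Remark \ref{rem:range}). Our main result replaces the proportion $2/3$ by any positive number.

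\begin{theorem}\label{thm:A}
For every $\varepsilon>0$ there is $g_0$ with the following property. If a family of curves of genus $g\geq g_0$ has $n\geq\varepsilon g$ moduli and a fixed factor of dimension $q\geq2$, then
\[ n\leq 2g-4q+2 .\]
Equality holds if and only if the general fibre is a general double covering of a fixed curve of genus $q$.
\end{theorem}

Nothing is assumed about the abelian variety or about the linear series on the fibres. The theorem rests on the fact that, when there are many moduli, a large fixed factor is almost entirely explained by a covering.

\begin{theorem}\label{thm:B}
For every $\varepsilon>0$ there is $g_1$ with the following property. Let $f$ be a family of curves of genus $g\geq g_1$ with $n\geq\varepsilon g$ moduli and a fixed factor $A$. Then a very general fibre has a map of degree at least $2$ to a curve $C'$ such that the $1$-forms of $A$ which descend to $C'$ have codimension less than $\varepsilon g$ in $H^0(\Omega^1_A)$.
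\end{theorem}

Part of the proof is local on $B$. It therefore applies to any local subsystem of type $(1,0)$ of $R^1f_*\bC$, such as the one underlying the unitary flat summand of the second Fujita decomposition.

\begin{theorem}\label{thm:C}
Let $f$ be a family of curves of genus $g$ and gonality $k$ with $n\geq1$ moduli. Then every local subsystem of type $(1,0)$ of $R^1f_*\bC$ has rank at most
\[ \frac{g+1}{2}+\frac{21\,k\,g}{\sqrt n}.\]
\end{theorem}

For $n=1$ this rank can be about $2g/3$, as it is for the trigonal curves $z^m=x(x-1)(x-t)$; see \cite{CD,Lu}. Theorem \ref{thm:C} shows that, for bounded gonality, Xiao's ratio $1/2$ is recovered as the number of moduli grows. Our results do not settle the case in which $n$ is negligible with respect to $g$. In particular they give nothing new for $n=1$.

The forms in question extend to closed holomorphic forms on a tube around a fibre, and a Castelnuovo--de Franchis theorem holds on such tubes. We take this technique from Pirola and Torelli \cite{PT} and from Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}. As in \cite{LMP}, we also use the normal bundle of a fibre in $A$. A filtration of this bundle leads to two cases (Lemma \ref{lem:filtration}). In the first, the fibres are coverings of bounded degree of curves of small genus. We then differentiate along $B$ the syzygies of the forms with respect to a pencil, and apply a linear version of Kneser's addition theorem (Proposition \ref{prop:syzygy}). In the second, the curves through many general points of $A$ sweep out a variety of bounded dimension. This variety has too few $2$-forms to be compatible with the Hodge index theorem (Proposition \ref{prop:sweep}).

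Section \ref{sec:flat} collects the facts we need on flat forms and coverings. Sections \ref{sec:pencil} and \ref{sec:points} treat the two cases above. The three theorems are proved in Section \ref{sec:proofs}, and in Section \ref{sec:app} we deduce the maximal number of moduli.

\medskip
\noindent\textbf{Assumptions and notations.} We work over $\bC$. The base $B$ is an irreducible algebraic variety and $C_t$ is the fibre over $t$. We freely shrink $B$ and make generically finite base changes. So we assume that $B$ is smooth and that the Kodaira--Spencer maps $T_tB\to H^1(T_{C_t})$ are injective. We also assume that a fixed factor is given by a morphism $a:\cC\to A$ inducing surjections $J(C_t)\to A$. A \emph{very general} point lies outside a countable union of proper subvarieties, which we enlarge when needed. Diagrams of maps between curves form countably many algebraic families. Hence a finite diagram that exists for a very general fibre extends to the family after a base change.

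\section{Flat forms, closed liftings and coverings}\label{sec:flat}

In this section we define the invariant that we shall bound, and we prove the version of the Castelnuovo--de Franchis theorem used throughout.

A \emph{flat system} is a local subsystem $W\subset R^1f_*\bC$ with stalks contained in $H^0(K_{C_t})$. Over a polydisc in $B$ we regard it as a fixed vector space of relative holomorphic forms with constant periods. A fixed factor gives the constant flat system $a^*H^0(\Omega^1_A)$, of rank $q$.

Over a polydisc, each $\omega\in W$ has a \emph{closed lifting} $\tilde\omega$, that is, a closed holomorphic $1$-form on the total space which restricts to $\omega$ on the fibres (cf.\ \cite{PT}). To see this, integrate $\omega$ along the fibres, starting from a section. The branches of the resulting function differ by constants, and $\tilde\omega$ is its differential.

A \emph{proper quotient} of a curve $C$ is a map $p:C\to C'$ of degree at least $2$. A form \emph{descends} along $p$ if it lies in $p^*H^0(K_{C'})$. In a connected smooth family of proper quotients of fibres, the dimension of $W\cap p^*H^0(K_{C'})=W\cap p^*H^1(C',\bC)$ is constant, since this is an intersection of local systems. The following number is therefore the same for all very general $t$.

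\begin{definition}
The \emph{primitive rank} $\pr(W)$ is the least codimension in $W$ of the space of forms that descend along a proper quotient of $C_t$. A subspace $U\subset W$ is \emph{primitive} if, for very general $t$, no nonzero form in $U$ descends along a proper quotient of $C_t$.
\end{definition}

\begin{lemma}\label{lem:primitive}
Over a polydisc, $W$ has a primitive subspace of dimension $\pr(W)$.
\end{lemma}

\begin{proof}
Identify the spaces $H^1(C_t,\bQ)$ with each other. There are countably many rational subspaces $V$ for which $W\cap V_\bC$ has codimension at least $\pr(W)$ in $W$. A very general subspace of $W$ of dimension $\pr(W)$ meets all these $V_\bC$ trivially.
\end{proof}

A \emph{good disc} is a nonconstant holomorphic map from a disc $\Delta$ to $B$ whose image contains a very general point. All but countably many of its points are then very general. We write $\cC_\Delta$ for the induced family.

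\begin{lemma}[cf.\ \cite{GST,PT}]\label{lem:CdF}
Let $\Delta$ be a good disc.
\begin{itemize}
\item[(i)] Let $y,\varphi$ be meromorphic functions on $\cC_\Delta$ such that $y$ is nonconstant on a general fibre and $dy\wedge d\varphi=0$. Then $\bC(y,\varphi)\neq\bC(C_t)$ for all but countably many $t\in\Delta$.
\item[(ii)] Let $\omega,\eta\in W$ be independent, with $\omega$ in a primitive subspace. Then $\tilde\omega\wedge\tilde\eta\neq0$ for any closed liftings to $\cC_\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Near a general point, $\varphi$ is a function of $y$. So the irreducible relation $Q(y,\varphi)=0$ which holds on one general fibre holds on all of $\cC_\Delta$. If $y$ and $\varphi$ generate $\bC(C_t)$, then $C_t$ is birational to the fixed curve $Q=0$. This happens for only countably many $t$, because $\Delta\to\cM_g$ is nonconstant.

(ii) If the product vanishes, then $\tilde\eta=y\tilde\omega$ with $y$ nonconstant on the fibres. Closedness gives $dy\wedge\tilde\omega=0$, so $\tilde\omega=\varphi\,dy$, and then $d\varphi\wedge dy=0$. By (i), $\omega$ descends along a proper quotient of a very general fibre, which is a contradiction.
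\end{proof}

For $\xi\in T_tB$, contract $\tilde\omega\wedge\tilde\eta$ with local liftings of $\xi$ and restrict to $C_t$. The result $\mathfrak m_\xi(\omega,\eta)\in H^0(K_{C_t})$ is the adjoint form, or Massey product, of Collino and Pirola \cite{CoP}. Modulo $\langle\omega,\eta\rangle$ it does not depend on the closed liftings.

\begin{corollary}\label{cor:massey}
Let $\omega,\eta$ be as in Lemma \ref{lem:CdF}(ii), and let $B'\subset B$ be a connected submanifold through a very general point. At a general $t\in B'$ the map
\[ T_tB'\longrightarrow H^0(K_{C_t})/\langle\omega,\eta\rangle,\qquad \xi\longmapsto\mathfrak m_\xi(\omega,\eta),\]
is injective. In particular, if $\dim W\geq2$ and $\pr(W)>0$, then $n\leq g-2$.
\end{corollary}

\begin{proof}
Otherwise we integrate a vector field in the kernel. This gives a good disc on which $\tilde\omega\wedge\tilde\eta=dt\wedge(c_1(t)\tilde\omega+c_2(t)\tilde\eta)$. The closed liftings $\tilde\omega-c_2\,dt$ and $\tilde\eta+c_1\,dt$ then have zero product, against Lemma \ref{lem:CdF}(ii).
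\end{proof}

We also need a weak bound that holds for every family. Recall Hopf's lemma: if $V_1,V_2$ are nonzero spaces of sections of line bundles on a curve, then $\dim V_1V_2\geq\dim V_1+\dim V_2-1$.

\begin{lemma}\label{lem:weak}
If $f$ has a flat system of rank $q\geq2$, then $n\leq2(g-q)$.
\end{lemma}

\begin{proof}
Let $C$ be a general fibre and $H=H^0(K_C)$. Kodaira--Spencer classes have zero cup product with $W$, so they annihilate $WH\subset H^0(2K_C)$. If the fibres are hyperelliptic, these classes are invariant under the involution. Then $WH$ has codimension at least $n$ in the invariant part of $H^0(2K_C)$, so $n\leq(2g-1)-(g+q-1)=g-q$.

Otherwise it suffices to prove that $\dim WH\geq g+2q-3$ for every subspace $W\subset H$ of dimension $q\geq2$. For $q=2$ this is Hopf's lemma, and we proceed by induction.

Suppose that the map defined by $W$ is not birational onto its image. Take two points $x,x'$ of a general fibre of this map. Then $W(-x)H$ vanishes at both points, whereas $WH$ separates them. Hence $\dim WH\geq\dim W(-x)H+2$.

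Suppose that the map is birational, with base divisor $E$, and let $S$ be a sum of $q-2$ general points. By the general position theorem \cite[Ch.~III]{ACGH}, the pencil $W(-S)$ has base divisor $E+S$. The base point free pencil trick gives $\dim W(-S)H=2g-h^0(E+S)$. By Riemann--Roch and Hopf's lemma, $h^0(E+S)=h^0(E)\leq g-q+1$. Since $S$ imposes $q-2$ conditions on $WH$, we get $\dim WH\geq g+2q-3$.
\end{proof}

\section{Flat forms on coverings of curves of small genus}\label{sec:pencil}

In this section we bound the primitive rank for families with a pencil of small degree. The velocities of the branch points act diagonally on polar parts at the ramification points, so we begin with a lemma on diagonal actions. It is a variant of the linear Kneser theorems of \cite{HLX,MZ}, and is proved by the usual Dyson transform.

Let $I$ be a finite set and $P=\bigoplus_{p\in I}P_p$ a finite dimensional vector space. The algebra $\bC^I$ acts on $P$ componentwise. The \emph{support} of a vector or of a subspace is the set of $p$ at which it has a nonzero projection.

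\begin{lemma}\label{lem:kneser}
Let $X\subset\bC^I$ be a subspace containing $1$, and let $V\subset P$ be a nonzero subspace. Let $\overline X$ be the restriction of $X$ to the support of $V$. Suppose that any set of nonzero vectors of $XV$ with pairwise disjoint supports has at most $\beta$ elements. Then
\[ \dim XV\geq\dim V+\dim\overline X-\beta .\]
\end{lemma}

\begin{proof}
We may assume that $V$ has support $I$. Consider the pairs of subspaces $(X',V')$ such that
\[ 1\in X',\qquad V\subset V',\qquad X'V'\subset XV,\qquad \dim X'+\dim V'=\dim X+\dim V, \]
and choose one with $\dim X'$ minimal. For $v\in V'$, the pair $\big(\{x\in X':xv\in V'\},\,V'+X'v\big)$ has the same properties. By minimality $X'V'=V'$.

The algebra generated by $X'$ therefore preserves $V'$. It has a basis consisting of the characteristic functions of a partition of $I$. Applying these to a vector of $V'$ with full support shows that $\dim X'\leq\beta$. Hence $\dim XV\geq\dim V'\geq\dim V+\dim X-\beta$.
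\end{proof}

\begin{proposition}\label{prop:syzygy}
Assume $n\geq1$ and let $0<D\leq g$. Let $\pi:C_t\to F_t$ be a family of coverings over $B$, and let $y$ be a family of nonconstant rational functions on $F_t$, of degree $k$ on $C_t$. Suppose that, for very general $t$, every function of degree at most $D$ on $C_t$ lies in $\bC(F_t)$. If $U\subset W$ is primitive and $\pi_*U=0$, then
\[ \dim U\leq \frac{108\,k\,g^2}{n\,D}.\]
\end{proposition}

\begin{proof}
Since $\dim U\leq g$ and $n\leq3g$, we may assume that $D\geq8k$ and $nD\geq12g$. Put $b=\lfloor D/2k\rfloor-2$, so that
\[ (b+2)k\leq D/2,\qquad b+1\geq D/4k .\]
We work on a small polydisc around a very general point. We may assume that $\infty$ is not a branch value of $y:C_t\to\bP^1$, and that the ramification points form disjoint sections $p\in I$ with constant indices $e_p$. Let $y_p(t)$ be the value of $y$ at $p$, and let $R=\sum(e_p-1)p$. Then $\deg R=2g-2+2k\leq3g$.

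\smallskip
\noindent\textbf{Step 1: polar parts.} Let $H$ be the space of functions in $H^0(\cO_{C_t}(R+b\,y^*\infty))$ whose trace to $F_t$ is zero. We have $\dim H\leq\deg R+bk+1\leq3g$.

For very general $t$, a nonzero element of $H$ is not in $\bC(F_t)$, so it has degree greater than $D$. It therefore has more than $D-bk\geq D/2$ poles on $R$, counted with multiplicity. Let $P_p$ be the space of polar parts of order less than $e_p$ at $p$. It follows that $H$ embeds in $P=\bigoplus P_p$. It also follows that any set of nonzero vectors of $H$ with pairwise disjoint supports has at most
\begin{equation}\label{eq:beta}
6g/D\leq n/2
\end{equation}
elements.

The trace of a closed lifting of $\omega\in U$ is closed and vanishes on the curves $F_t$, so it comes from $B$. Subtracting a multiple of it, we obtain a unique closed lifting of trace zero. We write it as
\[ \tilde\omega=\alpha(\omega)\,dy+\sum_i\psi_i(\omega)\,dt_i .\]
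For a vector field $\xi=\sum\xi_i\,\partial/\partial t_i$ on the polydisc, put $\psi_\xi=\sum\xi_i\psi_i$, and let $\partial_\xi$ be the derivative along $\xi$ with $y$ held fixed. The meromorphic functions $\alpha(\omega)$ and $\psi_\xi(\omega)$ have trace zero, and closedness gives
\[ \partial_\xi\alpha(\omega)=\partial_y\psi_\xi(\omega). \]

Let $S$ be the space of polynomials $s=\sum_{i\leq b}\lambda^i\omega_i$ in a variable $\lambda$ with coefficients in $U$. Set
\[ \alpha(s)=\sum y^i\alpha(\omega_i),\qquad \psi_\xi(s)=\sum y^i\psi_\xi(\omega_i). \]
Near $p$ choose a fibre coordinate $z$ with $y=y_p(t)+z^{e_p}$. Then $dz=(dy-dy_p)/(e_pz^{e_p-1})$. Since the liftings are holomorphic, $\alpha(s)$ and $\psi_\xi(s)$ belong to $H$, and
\begin{equation}\label{eq:polar}
\psi_\xi(s)=x_\xi\cdot\alpha(s)\ \text{ in }P,\qquad\text{where } x_\xi=\big(-\xi(y_p)\big)_{p\in I}\in\bC^I .
\end{equation}
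In particular, if $\alpha(s)$ vanishes identically, so does $\psi_\xi(s)$.

\smallskip
\noindent\textbf{Step 2: differentiation of syzygies.} Let $s$ depend holomorphically on $t$. Write $\dot s$ for its derivative along $\xi$, and $s',s^{(2)},\dots$ for its derivatives in $\lambda$. By closedness and the Leibniz rule,
\[ \partial_\xi\,\alpha(s)=\alpha(\dot s)+\partial_y\psi_\xi(s)-\psi_\xi(s') .\]
Together with \eqref{eq:polar}, this gives
\begin{equation}\label{eq:key}
\alpha(s)\equiv0\quad\Longrightarrow\quad \alpha(\dot s)=x_\xi\cdot\alpha(s').
\end{equation}

Define
\[ S_j=\{s\in S:\ \alpha(s^{(i)})=0\text{ for }i<j\},\qquad V_j=\{\alpha(s^{(j)}):s\in S_j\}\subset H. \]
These spaces form vector bundles near our very general point. We have $V_j\simeq S_j/S_{j+1}$ and $S_{b+1}=0$, so
\begin{equation}\label{eq:sum}
\sum_j\dim V_j=(b+1)\dim U .
\end{equation}

If $s\in S_{j+1}$, then $s'\in S_j$. Hence $V_{j+1}\subset V_j$. Now let $s$ be a section of $S_{j+1}$, and apply \eqref{eq:key} to $s,s',\dots,s^{(j)}$. We obtain
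\begin{equation}\label{eq:key2}
\dot s\in S_j,\qquad \alpha(\dot s^{(j)})=x_\xi\cdot\alpha(s^{(j+1)}).
\end{equation}
So $XV_{j+1}\subset V_j$, where $X\subset\bC^I$ is spanned by $1$ and the vectors $x_\xi$, $\xi\in T_tB$.

\smallskip
\noindent\textbf{Step 3: every direction acts nontrivially.} Suppose that $V_{j+1}\neq0$. We claim that, at a general point, $x_\xi V_{j+1}=0$ implies $\xi=0$.

If not, there is a good disc $\Delta$ with coordinate $t$ along which $x_\xi V_{j+1}=0$ for $\xi=\partial/\partial t$. By \eqref{eq:key2}, the derivative along $\Delta$ of a section of $S_{j+1}$ lies in $S_{j+1}$. Thus $S_{j+1}$ is a constant subspace of $S$ along $\Delta$. Choose a constant element $s$ in it such that
\[ r=s^{(j+1)}=\sum_{i\leq d}\lambda^i\eta_i \]
is nonzero, with $\eta_d\neq0$. Since $\alpha(r)\in V_{j+1}$, formula \eqref{eq:polar} gives $\psi_\xi(r)=0$ on $\cC_\Delta$.

Let $u_i$ be a local primitive of $\tilde\eta_i$ on $\cC_\Delta$, and put $\Lambda=\sum y^iu_i$. Then $\partial_\xi\Lambda=\psi_\xi(r)=0$, so $\Lambda$ is locally a function of $y$. The derivatives $\partial_yu_i=\alpha(\eta_i)$ are single valued. Hence
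\[ \partial_y^d\Lambda=d!\,u_d+h, \]
with $h$ meromorphic on $\cC_\Delta$. The function $\varphi=\partial_y^{d+1}\Lambda$ is therefore meromorphic on $\cC_\Delta$, and $d\varphi\wedge dy=0$.

By Lemma \ref{lem:CdF}(i), for very general $t\in\Delta$ the field $\bC(y,\varphi)$ defines a proper quotient $\tau:C_t\to C'$. On $C_t$ we have $\varphi\,dy=d!\,\eta_d+dh$. The operator $\Pi=1-(\deg\tau)^{-1}\tau^*\tau_*$ kills $\varphi\,dy$ and commutes with exterior differentiation. So the holomorphic form $\Pi\eta_d$ is exact, and hence zero. This means that $\eta_d$ descends along $\tau$, which contradicts the primitivity of $U$.

\smallskip
\noindent\textbf{Step 4: conclusion.} If $V_{j+1}\neq0$, then by Step 3 the restriction of $X$ to the support of $V_{j+1}$ has dimension at least $n$. Lemma \ref{lem:kneser} and \eqref{eq:beta} give
\[ \dim V_j\geq\dim V_{j+1}+n/2 .\]
Every $V_j$ has dimension at most $3g$. So at most $1+6g/n\leq9g/n$ of them are nonzero, and \eqref{eq:sum} yields $(b+1)\dim U\leq27g^2/n$. Since $b+1\geq D/4k$, the proposition follows.
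\end{proof}

\begin{corollary}\label{cor:cover}
Assume $n\geq1$. Suppose that a very general fibre has maps $C\to\Gamma\to\bP^1$, where $\Gamma$ has genus $\gamma$, the first map has degree $k_0$, and the composition has degree $k$. Then for every flat system $W$ and every $0<D\leq g$,
\[ \pr(W)\leq k_0(\gamma+D)+\frac{108\,k\,g^2}{n\,D}. \]
\end{corollary}

\begin{proof}
Let $F$ be the curve whose function field is generated by $\bC(\Gamma)$ and by all functions of degree at most $D$ on $C$. We adjoin such functions one at a time. Suppose that one step is an extension of degree $m$, from a field of genus $\gamma_1$ to a field of genus $\gamma_2$. The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{St} gives $\gamma_2\leq m\gamma_1+(m-1)D$, that is, $\gamma_2+D\leq m(\gamma_1+D)$. Hence $g(F)\leq k_0(\gamma+D)$.

Extend $\pi:C\to F$ and the map to $\bP^1$ over the base. Let $U$ be primitive of dimension $\pr(W)$. The map $\pi_*$ is flat on cohomology, so $U\cap\ker\pi_*$ is a constant subspace. Its codimension in $U$ is at most $g(F)$, and we apply Proposition \ref{prop:syzygy} to it.
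\end{proof}

\section{Products of one-forms and curves through many points}\label{sec:points}

In this section $W$ comes from a fixed factor $A$, and we study the subvarieties of $A$ swept out by translates of the fibres.

\subsection{A consequence of the Hodge index theorem}
The Castelnuovo--de Franchis inequality bounds the rank of the wedge product from below by a linear function of the number of forms. We need a superlinear bound. As in \cite{CaP}, we represent $(1,1)$-classes by Hermitian matrices. The basis is normalized by the method of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:hodge}
Let $Y$ be a smooth projective variety, and let $U\subset H^0(\Omega^1_Y)$ have dimension $u\geq3$. Suppose that $\omega\wedge\eta\neq0$ for all independent $\omega,\eta\in U$. Then $\bigwedge^2U\to H^0(\Omega^2_Y)$ has rank at least $u^{3/2}/6$.
\end{lemma}

\begin{proof}
Fix a K\"ahler class $\kappa$, and put $\sigma\cdot\sigma'=\int_Y\sigma\,\sigma'\,\kappa^{\dim Y-2}$ on $H^2(Y,\bC)$. Then $\|\sigma\|^2=\sigma\cdot\bar\sigma$ is positive definite on $H^{2,0}$. On real $(1,1)$-classes the pairing has exactly one positive direction.

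Given a basis $(\omega_i)$ of $U$ and a Hermitian matrix $X$, set $\theta_X=\sqrt{-1}\sum X_{ij}\,\omega_i\wedge\bar\omega_j$. Then
\[ \theta_X\cdot\theta_{X'}=\sum X_{ij}X'_{kl}\,G_{ik,jl},\qquad G_{ik,jl}=(\omega_i\wedge\omega_k)\cdot\overline{(\omega_j\wedge\omega_l)} .\]
The $u^2\times u^2$ matrix $G$ is positive semidefinite, and its rank is the rank we want to bound. Its trace is $\theta_1^2=\sum\|\omega_i\wedge\omega_k\|^2$, where $1$ is the identity matrix.

We claim that this trace attains a minimum on an $SL_u(\bC)$-orbit of bases. Take the metric on $U$ for which one basis of the orbit is orthonormal. Up to a unitary change, which preserves the trace, any basis of the orbit is $(\lambda_ie_i)$ with $(e_i)$ orthonormal, $\lambda_1\geq\dots\geq\lambda_u>0$ and $\prod\lambda_i=1$. By the hypothesis and compactness, $\|e_1\wedge e_2\|$ is bounded below by a positive constant. Moreover $\lambda_1\lambda_2\geq\lambda_1^{(u-2)/(u-1)}$. So the trace is a proper function, and the claim follows.

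At a minimum, $\theta_1\cdot\theta_X=0$ for all traceless $X$. Rescale so that $\theta_1^2=u^2$. By the Hodge index theorem there are traceless Hermitian matrices $h_a$ such that
\[ \theta_X\cdot\theta_{X'}=\tr X\,\tr X'-\sum_a\tr(h_aX)\tr(h_aX'). \]
Equivalently, $G_{ik,jl}=\delta_{ij}\delta_{kl}-\sum_a(h_a)_{ji}(h_a)_{lk}$. Let $\nu_1,\dots,\nu_{u^2-1}\geq0$ be the eigenvalues of $L(X)=\sum_a\tr(h_aX)h_a$ on traceless matrices. Computing the Hilbert--Schmidt norm of the bilinear form above in two orthonormal bases, we find
\[ \sum|G_{ik,jl}|^2=u^2+\sum\nu_i^2 .\]

Multiply the identity $G_{ik,jl}+G_{ik,lj}=0$ by $X_{ij}$ and sum over $i$ and $j$. The result is
\[ \Phi(X):=\sum_a h_aXh_a=(\tr X)\,1+X-L(X). \]
So $\Phi$ has eigenvalues $u+1$ and $1-\nu_i$. On the other hand, for every $m\geq1$,
\[ \Tr\Phi^m=\sum|\tr(h_{a_1}\cdots h_{a_m})|^2\geq0. \]
Put $x_i=\max(\nu_i-1,0)$. The cases $m=1$ and $m=3$ give
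\[ \sum x_i\leq\sum\nu_i\leq u^2+u\leq\tfrac43u^2,\qquad \sum x_i^3\leq(u+1)^3+u^2\leq3u^3 .\]
By the Cauchy--Schwarz inequality, $\sum x_i^2\leq2u^{5/2}$. Since $\nu_i^2\leq2+2x_i^2$, we get
\[ \sum|G_{ik,jl}|^2\leq3u^2+4u^{5/2}\leq6u^{5/2}. \]
Finally, $\operatorname{rank}G\geq(\tr G)^2/\sum|G_{ik,jl}|^2\geq u^{3/2}/6$.
\end{proof}

\subsection{The normal bundle}
Assume that $q\geq2$ and $\pr(W)>0$, and let $C=C_t$ be very general. Let $N$ be the cokernel of $da:T_C\to\Lie A\otimes\cO_C$ modulo torsion. It is a vector bundle of rank $q-1$ and degree at most $2g-2$.

The maps $a|_{C_t}+v$, for $(t,v)\in B\times A$, give a linear map
\[ \cV:=T_tB\oplus\Lie A\longrightarrow H^0(N), \]
whose image generates $N$. This map is injective. Indeed, if $(\xi,w)$ lies in the kernel, then $\mathfrak m_\xi(\omega,\eta)\in\langle\omega,\eta\rangle$ for all $\omega,\eta\in W$, and so $\xi=0$ by Corollary \ref{cor:massey}. Then $w$ is everywhere tangent to $a(C)$, which forces $w=0$ because $q\geq2$.

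\begin{lemma}\label{lem:filtration}
Suppose that $n\geq\varepsilon g$, and let $\delta>0$. Then one of the following holds.
\begin{itemize}
\item[(a)] $C$ has a linear series of dimension $\rho$ and degree at most $2\rho/\varepsilon$, with $1\leq\rho\leq\delta g$.
\item[(b)] $N$ has a subbundle of rank at most $e^{2/\delta}$ which contains more than $\delta g$ independent sections from $\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct subbundles $0=N_0\subset\dots\subset N_{q-1}=N$. Let $\cV_i$ be the image of $\cV$ in $H^0(N/N_i)$. Given $N_{i-1}$, choose a nonzero section in $\cV_{i-1}$ with the largest possible number $d_i$ of zeros. Let $L_i=N_i/N_{i-1}$ be the line subbundle that it spans, and put $\rho_i+1=\dim(\cV_{i-1}\cap H^0(L_i))$. Then $d_i,\rho_i\geq0$ and
\[ \sum d_i=\deg N\leq2g,\qquad \sum\rho_i=(n+q)-(q-1)\geq\varepsilon g .\]
So there is an index $i$ with $\rho_i\geq1$ and $d_i\leq2\rho_i/\varepsilon$. If all $\rho_i$ are at most $\delta g$, this gives (a).

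Suppose instead that $\rho_m>\delta g$. For $i\leq m$, the bundle $N_m/N_{i-1}$ has rank $r=m-i+1$ and contains at least $\rho_m+r$ independent sections from $\cV_{i-1}$. Some nonzero combination of them vanishes at $\lceil\rho_m/r\rceil$ given points. Hence $d_i\geq\rho_m/(m-i+1)$. Summing over $i\leq m$, we get $2g\geq\delta g\log m$. So $N_m$ is as in (b).
\end{proof}

\begin{proposition}\label{prop:sweep}
For every $0<\delta<1$ there is a constant $K(\delta)$ such that, in case (b) of Lemma \ref{lem:filtration}, $\pr(W)\leq K(\delta)\,g^{2/3}$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $\delta$. We may assume that $g$ is large and that $u=\pr(W)\geq3$. Let $U$ be a primitive subspace of dimension $u$, which we regard as a space of $1$-forms on $A$.

\smallskip
\noindent\textbf{Step 1: a subvariety of bounded dimension.} Let $\mathcal X_j$ be the variety of tuples $(t,v,p_1,\dots,p_j)$ with $t\in B$, $v\in A$ and $p_i\in C_t$. Let $\mathrm{ev}_j:\mathcal X_j\to A^j$ have components $x_i=a(p_i)+v$.

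Choose $t,v,p_1,p_2,\dots$ very general, and let $Z_j$ be the component of the fibre of $\mathrm{ev}_j$ through the corresponding point. It parametrizes marked curves through $x_1,\dots,x_j$. By generic smoothness its tangent space is $\cV(-p_1-\dots-p_j)$. Let $a_j$ be the dimension of this space, and put $r_j=a_j-a_{j+1}$.

Let $Y_j\subset A$ be the closure of the union of the curves parametrized by $Z_j$. It is irreducible of dimension $a_j+1-a_{j+1}=r_j+1$. Each $x_i$ with $i>j$ is a general point of $Y_j$, and in particular a smooth point. Clearly $Y_{j+1}\subset Y_j$, so the $r_j$ do not increase. Hence
\[ (j+1)r_j\leq a_0=n+q\leq4g .\]

Put $J=\lfloor\delta e^{-2/\delta}g\rfloor$. By (b) we have $a_j>0$ for $j\leq J$, and so $r_j\geq1$ for these $j$. For $J/2\leq j\leq J$ the numbers $r_j$ are at most $8g/J$, which is bounded. So they are constant on a long interval. More precisely, there are a constant $c>0$ and integers $j\geq2$ and $\ell$, with $cg\leq\ell\leq g$, such that
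\[ Y:=Y_j=Y_{j+\ell},\qquad \dim Y=r+1, \]
where $r\geq1$ is bounded.

\smallskip
\noindent\textbf{Step 2: $Y$ has few $2$-forms from $A$.} Let $\mu=\lceil2r/c\rceil$. Suppose that the restriction of $\sigma\in\bigwedge^2U$ to $Y_{\rm reg}$ vanishes to order $\mu$ at each of $x_{j+1},\dots,x_{j+\ell}$. We show that this restriction is zero.

Let $C\to Y$ be a general curve of the family $Z_{j+\ell}$. Let $\cG^\vee\subset\Lie A\otimes\cO_C$ be the subbundle which agrees with the pull-back of $T_Y$ over $Y_{\rm reg}$. It contains the saturation of $T_C$. The quotient of $\cG^\vee$ by this saturation is generically generated by global sections, because the curves of $Z_{j+\ell}$ cover a dense subset of $Y$. Therefore $\deg\cG\leq2g-2$.

The bundle $\bigwedge^2\cG$ is globally generated, of degree $r\deg\cG<2rg$. Its quotients have nonnegative degree, so a nonzero section has fewer than $2rg$ zeros. The section defined by $\sigma$ has at least $\ell\mu\geq2rg$ zeros, so it vanishes. As $C$ varies, we get $\sigma|_{Y_{\rm reg}}=0$.

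Counting conditions, we see that the map $\bigwedge^2U\to H^0(\Omega^2_{Y_{\rm reg}})$ has rank at most
\[ \ell\binom{r+1}{2}\binom{\mu+r}{r+1}\leq K'g \]
for a constant $K'$.

\smallskip
\noindent\textbf{Step 3: conclusion.} A nonzero vector of $\Lie A$ is not tangent to the curve at both $p_1$ and $p_2$. So $Z_j$, which has positive dimension, contains a disc whose projection to $B$ is a good disc. Over this disc, the pull-backs of the forms of $A$ are closed liftings. By Lemma \ref{lem:CdF}(ii), independent forms in $U$ have nonzero product on $Y$. Lemma \ref{lem:hodge}, applied to a resolution of $Y$, now gives $u^{3/2}\leq6K'g$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In this section we first prove the structure theorem, and then deduce the sharp bound from it.

\subsection*{Proof of Theorem \ref{thm:B}}
Let $W=a^*H^0(\Omega_A^1)$. We must show that $\pr(W)<\varepsilon g$ for large $g$, and we may assume that $\pr(W)\geq2$. Put $M=2/\varepsilon$, and choose $0<\delta<1$ so small that
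\begin{equation}\label{eq:delta}
M^3\delta+M\sqrt\delta+108M\sqrt\delta/\varepsilon<\varepsilon .
\end{equation}
Apply Lemma \ref{lem:filtration}. In case (b), Proposition \ref{prop:sweep} gives $\pr(W)\leq K(\delta)g^{2/3}$, which is less than $\varepsilon g$ for large $g$.

In case (a), the linear series maps $C$ onto a nondegenerate curve in $\bP^\rho$, of some degree $d$. Let $\Gamma$ be its normalization, $\gamma$ the genus of $\Gamma$, and $k_0$ the degree of $C\to\Gamma$. Since $d\geq\rho$ and $k_0d\leq M\rho$, we have $k_0\leq M$. Castelnuovo's bound \cite[Ch.~III]{ACGH} implies $\gamma\leq d^2/\rho\leq M^2\delta g$, and this is trivially true if $\rho=1$. A projection to $\bP^1$ has degree $k\leq M\delta g$ on $C$. Corollary \ref{cor:cover} with $D=\sqrt\delta\,g$ shows that $\pr(W)/g$ is at most the left hand side of \eqref{eq:delta}. \qed

\subsection*{Proof of Theorem \ref{thm:A}}
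Take $g_0=g_1(\varepsilon/4)$, and put $e=\pr(W)$ and $q'=q-e$. By Theorem \ref{thm:B} we have $4e<\varepsilon g\leq n$. Assume that $n\geq2g-4q+2$, that is,
\begin{equation}\label{eq:assume}
2g-2\leq4(q-1)+n .
\end{equation}
We show that equality holds and that the fibres are double coverings as stated.

First we check that $q'\geq2$. This is clear if $e=0$. If $e>0$, then $n\leq g-2$ by Corollary \ref{cor:massey}. So \eqref{eq:assume} gives $4q\geq g+4$, and hence $4q'>g+4-n\geq6$.

After a base change there is a family of proper quotients $p:C_t\to C'_t$ along which a subspace of $W$ of dimension $q'$ descends. Let $g'\geq q'$ be the genus of $C_t'$, and let $R$ be the ramification divisor of $p$. Let $n'$ be the dimension of the image of $B\to\cM_{g'}$. Lemma \ref{lem:weak}, applied to the curves $C'_t$ over a general $n'$-dimensional subvariety of $B$, gives $n'\leq2(g'-q')$. By the Riemann--Hurwitz formula,
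\begin{equation}\label{eq:RH}
2g-2\ \geq\ 4(g'-1)+\deg R\ \geq\ 4(q'-1)+2n'+\deg R .
\end{equation}
Let $B'$ be a small neighbourhood of a very general point in the fibre of $B\to\cM_{g'}$ through that point. It has dimension $n-n'$, and over it we may identify all the $C'_t$ with one curve $C'$.

Suppose that $e>0$. Take $\omega\neq0$ in a primitive subspace, and take a nonzero form $\eta=p^*\eta'$ in $W$. Over $B'$, the pull-back of $\eta'$ to the total space is a closed lifting of $\eta$. With this choice, $\mathfrak m_\xi(\omega,\eta)$ vanishes on $p^*\operatorname{div}\eta'$ for every $\xi\in T_tB'$. So it lies in
\[ H^0(K_{C_t}-p^*\operatorname{div}\eta')\simeq H^0(\cO_{C_t}(R)), \]
and this space also contains $\eta$. The divisor $R$ is special. Corollary \ref{cor:massey} and Clifford's theorem therefore give
\[ n-n'\leq h^0(R)-1\leq\tfrac12\deg R. \]
Then \eqref{eq:RH} yields
\[ 2g-2\geq4(q-1)-4e+2n>4(q-1)+n, \]
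which contradicts \eqref{eq:assume}.

Hence $e=0$ and $q'=q$. A curve has finitely many coverings of given degree with given branch points, so $n-n'\leq\deg R$. Now \eqref{eq:RH} gives $2g-2\geq4(q-1)+n+n'$. Comparing with \eqref{eq:assume}, we see that $n'=0$ and that equality holds throughout. Thus $\deg p=2$, the curve $C'$ is fixed and has genus $q$, and $n=\deg R$. The last equality means that the branch divisor is general.

Conversely, by the theorem of de Franchis, a curve has only finitely many nonconstant maps to a given curve of genus $q\geq2$. So the double coverings of genus $g$ of such a curve have exactly $2g-4q+2$ moduli. \qed

\subsection*{Proof of Theorem \ref{thm:C}}
A proper quotient of a curve of genus $g$ has genus at most $(g+1)/2$. So it is enough to prove that $\pr(W)\leq21kg/\sqrt n$. This is trivial for $n<100$. For $n\geq100$, apply Corollary \ref{cor:cover} with $\Gamma=\bP^1$, $k_0=k$ and $D=10g/\sqrt n$. \qed

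\section{Applications}\label{sec:app}

In this section we return to the question stated at the beginning. Let $d(g,q)$ be the largest number of moduli of a family of curves of genus $g$ with a fixed factor of dimension $q$. Equivalently, it is the largest dimension of a subvariety of $\cM_g$ whose Jacobians have a common isogeny factor of dimension $q$.

\begin{corollary}
Let $\varepsilon>0$ and $g\geq g_0(\varepsilon)$. Then
\[ d(g,q)=2g-4q+2\qquad\text{for all }\ 2\leq q\leq\Big(\frac12-\frac\varepsilon4\Big)g, \]
and the only families of this dimension are the double coverings of a fixed curve of genus $q$. For all larger $q\leq g$ one has $d(g,q)<\varepsilon g+2$. In particular
\[ d(g,q)=\max\{2g-4q,\,0\}+o(g), \]
uniformly for $2\leq q\leq g$.
\end{corollary}

\begin{proof}
In the first range, the double coverings show that $d(g,q)\geq2g-4q+2>\varepsilon g$. So Theorem \ref{thm:A} applies to any family of maximal dimension. For larger $q$, a family has either fewer than $\varepsilon g$ moduli or, by Theorem \ref{thm:A}, at most $2g-4q+2<\varepsilon g+2$.
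\end{proof}

\begin{remark}\label{rem:range}
Some lower bound on $n$ is needed in Theorem \ref{thm:A}, even in large genus. Write $q=h_1+h_2$ with $h_i\geq1$. Let $P_i$ be a polynomial of degree $2h_i$ with distinct nonzero roots, and consider the smooth model of
\[ z_1^2=x\,P_1(x),\qquad z_2^2=x\,P_2(tx). \]
Up to isogeny, its Jacobian is the product of the Jacobians of three quotients. Two of these, of genera $h_1$ and $h_2$, do not depend on $t$. The third, $z^2=P_1(x)P_2(tx)$, has genus $q-1$ and varies with $t$. So $g=2q-1$ and $n=1$, whereas $2g-4q+2=0$.

A corollary in the introduction of the arXiv version of \cite{LMP} states \eqref{eq:main} under the hypothesis $g>2q-2$. The example shows that it cannot hold in this generality. The inequalities proved in that paper give it for $g\geq3q-2$, which is the range we quoted in the introduction. We do not know whether \eqref{eq:main} holds as soon as $n$ exceeds an absolute constant.
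\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} A.~Albano, G.~P.~Pirola, \emph{Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. 195 (2016), 1255--1268.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{BGN} M.~\'A.~Barja, V.~Gonz\'alez-Alonso, J.~C.~Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018).

\bibitem{CD} F.~Catanese, M.~Dettweiler, \emph{Vector bundles on curves coming from variation of Hodge structures}, Internat. J. Math. 27 (2016).

\bibitem{CaP} A.~Causin, G.~P.~Pirola, \emph{Hermitian matrices and cohomology of K\"ahler varieties}, Manuscripta Math. 121 (2006).

\bibitem{CoP} A.~Collino, G.~P.~Pirola, \emph{The Griffiths infinitesimal invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995).

\bibitem{GST} V.~Gonz\'alez-Alonso, L.~Stoppino, S.~Torelli, \emph{On the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math. Soc. 372 (2019).

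\bibitem{HLX} X.-D.~Hou, K.~H.~Leung, Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002).

\bibitem{KN} G.~Kempf, L.~Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem{LMP} Y.~H.~J.~Lam, F.~Moretti, G.~Passeri, \emph{On the locus of curves mapping to a fixed variety}, arXiv:2312.16974.

\bibitem{Lu} X.~Lu, \emph{Family of curves with large unitary summand in the Hodge bundle}, Math. Z. 291 (2019).

\bibitem{MZ} D.~Mirandola, G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory 61 (2015).

\bibitem{P} G.~P.~Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. 431 (1992), 75--89.

\bibitem{PT} G.~P.~Pirola, S.~Torelli, \emph{Massey products and Fujita decompositions on fibrations of curves}, Collect. Math. 71 (2020).

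\bibitem{St} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem{X1} G.~Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. 55 (1987).

\bibitem{X2} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}

\end{document}
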